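\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\C}{\mathcal{C}}
\newcommand{\down}{{\downarrow}}
\DeclareMathOperator{\colim}{colim}

\title{Initial Algebras from the Uniqueness of Inflationary Iteration}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
  Pitts and Steenkamp proved a constructive form of Ad\'amek's theorem:
  if an endofunctor on a cocomplete category preserves colimits indexed
  by a \emph{size} (a transitive, directed, well-founded relation), then
  the colimit of its inflationary iteration carries an initial algebra.
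  We give a simpler proof of the full statement. It contains a single
  well-founded induction, which shows that every endofunctor has exactly
  one inflationary iteration. Initiality is a special case of that fact,
  because algebra morphisms from the colimit to a given algebra are the
  same thing as inflationary iterations in the slice category over that
  algebra.
\end{abstract}

\section{Introduction}

Initial algebras are the categorical account of inductively defined
structures. An \emph{algebra} for a functor $F:\C\to\C$ is an object $A$
together with a morphism $a:FA\to A$. An algebra $(\mu F,\iota)$ is
\emph{initial} if every algebra $(A,a)$ receives exactly one
\emph{algebra morphism} from it, meaning a morphism $h:\mu F\to A$ with
$h\circ\iota=a\circ Fh$. The standard construction continues the chain
$0\to F0\to F^2 0\to\cdots$ through the ordinals, taking colimits at
limit stages.

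\begin{theorem}[Classical; Ad\'amek~\cite{Adamek}]
  If $\C$ is cocomplete and $F:\C\to\C$ preserves colimits of
  $\lambda$-chains for a limit ordinal $\lambda$, then $F^\lambda 0$
  carries an initial $F$-algebra.
\end{theorem}

This chain is defined by dividing the ordinals into zero, successors and
limits. That division is not available constructively, for instance in
the internal logic of the toposes used to model type theory. Pitts and
Steenkamp~\cite{PS} therefore replace $\lambda$ by a \emph{size} $\kappa$,
and the chain by the \emph{inflationary iteration}
\[
  D_i=\colim_{j<i}FD_j \qquad (i\in\kappa),
\]
a categorical form of an iteration used for posets in
\cite{SprengerDam,AbelPientka}. Their main theorem says that
$\colim_{i\in\kappa}D_i$ carries an initial algebra whenever $F$ preserves
colimits of shape $\kappa$.

Both their proof and the recent one by van den Berg~\cite{vdB} contain two
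separate recursive constructions. The first produces the diagram $D$. The
second produces, for each algebra $(A,a)$, a compatible family of
morphisms $h_i:D_i\to A$. Each comes with its own arguments for coherence
and uniqueness.

We show that the second construction can be removed. An algebra $(A,a)$
determines an endofunctor
\[
  F_a(X,f)=(FX,\;a\circ Ff)
\]
on the slice category $\C/A$, and the algebra morphisms
$\colim_{i\in\kappa}D_i\to A$ correspond exactly to the inflationary
iterations of $F_a$. So the lemma saying that an endofunctor has exactly
one inflationary iteration, which is needed anyway to obtain $D$, also says
that there is exactly one algebra morphism. Section~\ref{sec:main} gives
the complete proof, including that lemma. Section~\ref{sec:sized} deduces
the form of the theorem for sized endofunctors, and
Section~\ref{sec:related} compares the argument with earlier ones.

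\section{Constructive meta-theory}

We keep the setting of \cite{PS}: informal intuitionistic mathematics,
interpretable in an elementary topos with a natural number object and
universes. Equality is extensional and applies to the objects of a
category as well as to its morphisms. We use unique choice, which is valid
in every topos. We do not use excluded middle or any further choice
principle, not even the axiom WISC that \cite{PS} adopts for its
applications.

A category is \emph{cocomplete} if it comes with a chosen colimit cocone
for every small diagram, and $\colim$ always refers to that choice. Our
diagrams are indexed by transitive relations. Freely adjoining identities
turns such a diagram into an ordinary one with the same cocones, so it too
has a chosen colimit.

\section{Inflationary iteration and slice categories}
\label{sec:main}

We begin with the definitions from \cite[Section~3]{PS} that occur in the
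statement of the theorem.

\begin{definition}
  A \emph{size} is a small set $\kappa$ with a transitive relation $<$
  that is
  \begin{itemize}
  \item \emph{directed}: we are given an element of $\kappa$ and a binary
    operation $\sqcup$ with $i<i\sqcup j$ and $j<i\sqcup j$ for all $i,j$;
  \item \emph{well-founded}: a property holds throughout $\kappa$
    provided that, for each $i$, it holds at $i$ whenever it holds at all
    $j<i$.
  \end{itemize}
\end{definition}

Fix a size $\kappa$ and put $\down i=\{j\in\kappa\mid j<i\}$. Call
$S\subseteq\kappa$ a \emph{lower set} if $\down i\subseteq S$ for all
$i\in S$. The only lower sets we need are $\kappa$ and the sets $\down i$.
A \emph{diagram} $E:S\to\C$ consists of objects $E_i$ for $i\in S$ and
morphisms $E_{j,i}:E_j\to E_i$ for $j<i$, such that
$E_{j,i}\circ E_{k,j}=E_{k,i}$ when $k<j<i$. We write $E|_i$ for its
restriction to $\down i$, and $FE$ for its composite with a functor $F$.

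Suppose $\C$ is cocomplete. For a diagram $E:\down i\to\C$ and $j<i$, the
\emph{comparison morphism}
\[
  c^E_j:\colim(E|_j)\to\colim E
\]
is the unique morphism that commutes with the colimit injections at all
$k<j$. By this uniqueness,
\begin{equation}
  \label{eq:compose}
  c^E_j\circ c^{E|_j}_k=c^E_k \qquad (k<j<i).
\end{equation}

\begin{definition}
  Let $F$ be an endofunctor on a cocomplete category $\C$ and let $S$ be a
  lower set. An \emph{inflationary iteration} (or just \emph{iteration})
  of $F$ over $S$ is a diagram $D:S\to\C$ such that, for every $i\in S$,
  \begin{equation}
    \label{eq:iteration}
    D_i=\colim(FD|_i)
    \qquad\text{and}\qquad
    D_{j,i}=c^{FD|_i}_j\quad\text{for all } j<i.
  \end{equation}
\end{definition}

It is immediate that an iteration over $S$ restricts to an iteration over
$\down i$ for each $i\in S$.

\begin{lemma}
  \label{lem:unique}
  Every endofunctor $F$ on a cocomplete category has exactly one iteration
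  over $\kappa$.
\end{lemma}
\begin{proof}
  Call a lower set \emph{good} if $F$ has exactly one iteration over it.
  We show that a lower set $S$ is good whenever $\down i$ is good for all
  $i\in S$. Taking $S$ of the form $\down i$ then proves, by well-founded
  induction, that every $\down i$ is good, and taking $S=\kappa$ proves
  the lemma.

  For $i\in S$ let $D^i$ be the unique iteration over $\down i$. By
  uniqueness, $D^i|_j=D^j$ for $j<i$. Likewise any iteration $D$ over $S$
  has $D|_i=D^i$, so by \eqref{eq:iteration} the only candidate is
  \begin{equation}
    \label{eq:candidate}
    D_i=\colim(FD^i), \qquad D_{j,i}=c^{FD^i}_j .
  \end{equation}
  These formulas define a diagram, by \eqref{eq:compose} and $D^i|_j=D^j$.
  Since $D^i$ is an iteration, for $j<i$ and $k<j$ we have
  \[
    D^i_j=\colim(FD^j)=D_j
    \qquad\text{and}\qquad
    D^i_{k,j}=c^{FD^j}_k=D_{k,j}.
  \]
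  Thus $D^i=D|_i$, and substituting this into \eqref{eq:candidate} gives
  \eqref{eq:iteration}.
\end{proof}

We will apply the lemma to a slice category $\C/A$, whose objects are
pairs $(X,\,f:X\to A)$ and whose morphisms $(X,f)\to(Y,g)$ are the
$m:X\to Y$ with $g\circ m=f$. Recall how its colimits are formed. A diagram
in $\C/A$ is a diagram $E$ in $\C$ together with a cocone
$(f_j:E_j\to A)_j$. As its colimit we choose
\begin{equation}
  \label{eq:slice}
  (\colim E,\;[f_j]_j),
\end{equation}
with the injections chosen in $\C$, where $[f_j]_j:\colim E\to A$ is
induced by the cocone. This is a colimit because the morphism of $\C$
induced by a cocone in $\C/A$ lies over $A$, as one checks on the
injections. With this choice, the comparison morphisms of $\C/A$ are those
of $\C$.

\begin{theorem}[Pitts and Steenkamp~\cite{PS}]
  \label{thm:main}
  Let $F$ be an endofunctor on a cocomplete category $\C$, and let
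  $\kappa$ be a size such that $F$ preserves colimits of diagrams
  $\kappa\to\C$. Then the colimit $\mu F=\colim D$ of the inflationary
  iteration $D$ of $F$ over $\kappa$ carries an initial $F$-algebra.
\end{theorem}
\begin{proof}
  Lemma~\ref{lem:unique} provides $D$. Write $u_i:D_i\to\mu F$ and
  $\iota_{j,i}:FD_j\to D_i$ (for $j<i$) for the colimit injections.

  \emph{The algebra structure.} If $j<i<m$, then
  $D_{i,m}\circ\iota_{j,i}=\iota_{j,m}$, because $D_{i,m}$ is a comparison
  morphism. Hence $u_i\circ\iota_{j,i}=u_m\circ\iota_{j,m}$. By
  directedness there is an element above $j$, and any two such elements
  have a common upper bound. So we may define
  \[
    t_j=u_i\circ\iota_{j,i}:FD_j\to\mu F \qquad\text{for any } i>j.
  \]
  The $t_j$ form a cocone on $FD$, since for $k<j<i$ we have
  $t_j\circ FD_{k,j}=u_i\circ\iota_{k,i}=t_k$. By hypothesis $(Fu_j)_j$ is
  a colimit cocone, so there is $\iota:F(\mu F)\to\mu F$ with
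  $\iota\circ Fu_j=t_j$ for all $j$.

  \emph{Initiality.} Let $(A,a)$ be an algebra. Morphisms $h:\mu F\to A$
  correspond bijectively to cocones $(h_i:D_i\to A)_i$, by
  $h_i=h\circ u_i$. Composing with the colimit injections $Fu_j$, we see
  that $h\circ\iota=a\circ Fh$ holds if and only if
  \begin{equation}
    \label{eq:morphism}
    h_i\circ\iota_{j,i}=a\circ Fh_j \qquad\text{for all } j<i.
  \end{equation}
  Now define an endofunctor $F_a$ on $\C/A$ by
  $F_a(X,f)=(FX,\,a\circ Ff)$ on objects and $F_a m=Fm$ on morphisms. By
  \eqref{eq:slice}, a diagram $(E_i,h_i)_{i\in\kappa}$ in $\C/A$ is an
  iteration of $F_a$ if and only if
  \[
    E \text{ is an iteration of } F
    \qquad\text{and}\qquad
    h_i=[a\circ Fh_j]_{j<i}\quad\text{for all } i.
  \]
  The first condition says that $E=D$, and the second is then
  \eqref{eq:morphism}. So algebra morphisms $(\mu F,\iota)\to(A,a)$
  correspond bijectively to iterations of $F_a$ over $\kappa$. By
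  Lemma~\ref{lem:unique} there is exactly one.
\end{proof}

\begin{remark}
  A direct recursive definition of the $h_i$ requires two checks at each
  stage: that $(a\circ Fh_j)_{j<i}$ is a cocone, and that the induced
  morphism $h_i$ satisfies $h_i\circ D_{j,i}=h_j$. In the slice both are
  automatic. The first holds because the functor $F_a$ takes diagrams to
  diagrams, and the second because a comparison morphism in $\C/A$ is a
  morphism over $A$. Nothing has to be proved about $F_a$ preserving
  colimits, since Lemma~\ref{lem:unique} holds for all endofunctors.
\end{remark}

\section{Initial algebras for sized endofunctors}
\label{sec:sized}

Pitts and Steenkamp apply Theorem~\ref{thm:main} in a form where the size
is obtained from a signature. We derive that form as well, so that it too
is independent of the lemmas of \cite{PS}.

\begin{definition}[{\cite[Section~4]{PS}}]
  A \emph{signature} $\Sigma$ is a small set $O$ of operation symbols with
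  a small set $B(o)$, the arity, for each $o\in O$. A size $\kappa$ is
  \emph{$\Sigma$-filtered} if for each $o\in O$ and $f:B(o)\to\kappa$ there
  is an $i\in\kappa$ with $f(x)<i$ for all $x$. An endofunctor on a
  cocomplete category is \emph{$\Sigma$-sized} if it preserves colimits of
  diagrams indexed by $\Sigma$-filtered sizes.
\end{definition}

We use the set of well-founded terms over a signature, its W-type. This is
the set inductively generated by forming $\sup_o f$ from a symbol $o$ and a
$B(o)$-indexed family $f$ of terms. Every elementary topos with a natural
number object has W-types \cite[Proposition~3.6]{MP}. In \cite{PS} terms
are given the plump order, which is defined simultaneously with an
auxiliary preorder. The proper subterm order suffices. It is the analogue
for terms of the ancestor relation of \cite[Section~2]{vdB}, and the
verification below follows the one given there.

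\begin{proposition}
  \label{prop:size}
  From each signature $\Sigma$ one can construct a $\Sigma$-filtered size
  $\kappa_\Sigma$.
\end{proposition}
\begin{proof}
  Add a nullary and a binary symbol to $\Sigma$, and let $\kappa_\Sigma$
  be the resulting set of terms. Define $<$ by structural recursion on its
  right argument:
  \[
    s<\sup\nolimits_o f
    \quad\iff\quad
    \exists x\in B(o).\;\bigl(s=f(x)\ \vee\ s<f(x)\bigr).
  \]
  Then $f(x)<\sup_o f$ for all $x$. This gives the upper bounds required
  for $\Sigma$, and the two new symbols give directedness.

  We prove that $r<s<t$ implies $r<t$ by structural induction on
  $t=\sup_o f$. For some $x$ we have $s=f(x)$ or $s<f(x)$. Either way
  $r<f(x)$, using the induction hypothesis in the second case, and so
  $r<t$.

  For well-foundedness, let $K$ be a subset that contains $t$ whenever
  $\down t\subseteq K$. It suffices to prove $\down t\subseteq K$ by
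  structural induction on $t=\sup_o f$. The induction hypothesis gives
  $\down f(x)\subseteq K$, and hence $f(x)\in K$, for every $x$. This
  accounts for all elements of $\down t$.
\end{proof}

\begin{theorem}[Pitts and Steenkamp~\cite{PS}]
  Let $\C$ be cocomplete. There is a function that takes a signature
  $\Sigma$ and a $\Sigma$-sized functor $F:\C\to\C$ to an initial
  $F$-algebra.
\end{theorem}
\begin{proof}
  Take the algebra constructed in Theorem~\ref{thm:main} for the size
  $\kappa_\Sigma$ of Proposition~\ref{prop:size}.
\end{proof}

\section{Related and future work}
\label{sec:related}

The theorems proved here are due to Pitts and Steenkamp~\cite{PS}, as are
the statement of Lemma~\ref{lem:unique}, the formulas
\eqref{eq:candidate} and the structure morphism $\iota$. Their proof of
Theorem~\ref{thm:main} appeals to well-foundedness five times: for the
uniqueness and the existence of iterations up to a given stage, for the
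uniqueness of algebra morphisms out of $\mu F$, and for the uniqueness and
the existence of auxiliary ``up-to-$i$ algebra morphisms''. Here the first
two are merged, and the last three disappear together with the auxiliary
notion.

The closest later work is van den Berg's proof for constructive
ordinals~\cite[Section~3]{vdB}. It uses a category of algebraic chains, a
method he attributes to Koubek and Reiterman. One recursion shows that an
iteration is initial in that category \cite[Proposition~3.8]{vdB}. A
separate induction, divided into a successor step and a union step, shows
that there is a unique iteration \cite[Proposition~3.9]{vdB}. We follow him
in proving existence and uniqueness together, and in defining $t_j$ from an
arbitrary upper bound. Our induction has a single step, and we need neither
the category of algebraic chains nor the recursion that proves initiality
in it.

Lifting an endofunctor to a slice or coslice is a familiar device. For
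example, Zamdzhiev~\cite{Zamdzhiev} transfers initial algebras to slice
categories, and Schoen, Master and Kupke~\cite{SMK} obtain relative fixed
points by applying Ad\'amek's theorem in a coslice. Ad\'amek, Milius and
Moss~\cite{AMM} use the restriction of $F_a$ to the subobjects of a
pre-fixed point. The fact that the forgetful functor $\C/A\to\C$ takes the
iteration of $F_a$ to that of $F$ is a categorical analogue of Plotkin's
uniformity property of least fixed points (see~\cite{SimpsonPlotkin}). Our
contribution is the observation that this device makes initiality an
instance of the lemma that constructs the iteration. We do not know of an
earlier proof that proceeds in this way.

Other constructive initial algebra theorems use recursive coalgebras in
place of iteration, under different hypotheses. The theorem of~\cite{AMM}
requires a functor that preserves a suitable class of monomorphisms and has
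a pre-fixed point. That of Wi{\ss}mann and Milius~\cite{WM} requires
accessibility conditions on the category and the functor. In
Theorem~\ref{thm:main} the category is only assumed to be cocomplete.

Van den Berg also treats pointed endofunctors $(F,\eta)$, with a modified
notion of iteration \cite[Section~4]{vdB}. When
$a\circ\eta_A=\mathrm{id}_A$, the pointing lifts to $F_a$, so we expect the
same simplification to apply there; we have not carried this out. It would
also be worthwhile to machine-check the present proof, as Pitts and
Steenkamp did for theirs in Agda.

\begin{thebibliography}{99}

\bibitem{AbelPientka}
A.~Abel and B.~Pientka.
Well-founded recursion with copatterns and sized types.
\emph{Journal of Functional Programming} 26, 2016.

\bibitem{Adamek}
J.~Ad\'amek.
Free algebras and automata realizations in the language of categories.
\emph{Commentationes Mathematicae Universitatis Carolinae}
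15(4):589--602, 1974.

\bibitem{AMM}
J.~Ad\'amek, S.~Milius and L.~S.~Moss.
Initial algebras without iteration.
In \emph{CALCO 2021}, LIPIcs 211, 2021. arXiv:2104.09837.

\bibitem{vdB}
B.~van den Berg.
Initial algebras from constructive ordinals.
arXiv:2607.25460, 2026.

\bibitem{MP}
I.~Moerdijk and E.~Palmgren.
Wellfounded trees in categories.
\emph{Annals of Pure and Applied Logic} 104:189--218, 2000.

\bibitem{PS}
A.~M.~Pitts and S.~C.~Steenkamp.
Constructing initial algebras using inflationary iteration.
In \emph{Applied Category Theory 2021}, EPTCS. arXiv:2105.03252.

\bibitem{SMK}
E.~Schoen, J.~Master and C.~Kupke.
Relative fixed points of functors.
arXiv:2310.03445, 2023.

\bibitem{SimpsonPlotkin}
A.~Simpson and G.~Plotkin.
Complete axioms for categorical fixed-point operators.
In \emph{LICS 2000}, IEEE, 2000.

\bibitem{SprengerDam}
C.~Sprenger and M.~Dam.
On the structure of inductive reasoning: circular and tree-shaped proofs
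in the $\mu$-calculus.
In \emph{FoSSaCS 2003}, LNCS 2620, pages 425--440, 2003.

\bibitem{WM}
T.~Wi{\ss}mann and S.~Milius.
Initial algebras unchained: a novel initial algebra construction
formalized in Agda.
In \emph{LICS 2024}, ACM, 2024. arXiv:2405.09504.

\bibitem{Zamdzhiev}
V.~Zamdzhiev.
Semantics for first-order affine inductive data types via slice
categories.
arXiv:2001.06905, 2020.

\end{thebibliography}

\end{document}
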